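\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
\newcommand{\one}{\mathbf 1}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
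\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{The Inertia Bound and the Clique Cover Number\\ of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $n_{\geq0}(G)$ be the least number of nonnegative eigenvalues of a
Hermitian weighted adjacency matrix of $G$. Chen and Zhang recently
found its order for $G\sim G(n,p)$ with $p$ fixed. We prove that, for
every $p=p(n)$, it is with high probability within an absolute constant
factor of the clique cover number. If $p=n^{-o(1)}$ and
$d=n\log(1/p)\to\infty$, we prove
$n_{\geq0}(G)\geq(1/4-o(1))d/\log d$. For $G(n,1/2)$ this reduces the
ratio between the known upper and lower bounds from more than $10^4$ to
$2+o(1)$. The same argument shows that the least dimension of an
orthogonal representation of $G(n,1/2)$ is $(1+o(1))n/(2\log_2n)$.

We also show that the maximum of $n_{\geq0}(G)$ over $n$-vertex graphs
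with independence number two is $\Theta(\sqrt{n/\log n})$. This answers
a question of Chen and Zhang.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $G$ be a simple graph with vertex set $[n]$, complement
$\overline G$, independence number $\alpha(G)$ and clique cover number
$\chi(\overline G)$. We denote by $\W(G)$ the space of Hermitian
$n\times n$ matrices that vanish on the diagonal and at the nonedges of
$G$. If $n_{\geq0}(A)$ counts the nonnegative eigenvalues of $A$, then
the optimal inertia bound of $G$ is
\[
 n_{\geq0}(G)=\min_{A\in\W(G)}n_{\geq0}(A).
\]
Logarithms are natural unless a base is shown, and ``with high
probability'' means with probability $1-o(1)$ as $n\to\infty$.

Two rank parameters lie above the inertia bound. The \emph{minrank}
$\mr(G)$ is the least rank of a complex matrix $N$ with unit diagonal
that vanishes at the nonedges of $G$. Requiring $N$ to be positive
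semidefinite gives the \emph{orthogonality dimension} $\xi(G)$. We have
\begin{equation}\label{eq:chain}
 \alpha(G)\leq n_{\geq0}(G)\leq\mr(G)\leq\xi(G)\leq\chi(\overline G).
\end{equation}
The first inequality is the classical inertia bound; see~\cite{KW}. The
second is an observation of Balla recorded in~\cite{TZE}: the matrix
$(N+N^*)/2-I\in\W(G)$ is negative definite on $\ker N$. For the last,
place an all-ones block on each clique of a partition. The real
versions of the three middle parameters lie between the complex
versions and $\chi(\overline G)$, so our results apply to them as well.

Sinkovic~\cite{Sinkovic} gave the first graph for which no real weights
attain $\alpha(G)$. Kwan and Wigderson~\cite{KW}, and then Tang, Zhang,
and Elphick~\cite{TZE}, found polynomial gaps between $\alpha(G)$ and
$n_{\geq0}(G)$. These results direct attention to the other end
of~\eqref{eq:chain}.

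\begin{question}\label{ques:main}
How close is $n_{\geq0}(G)$ to $\chi(\overline G)$ for a random graph?
How close are the largest values of these two parameters among graphs
with independence number two?
\end{question}

\subsection{The gap between \texorpdfstring{$n_{\geq0}(G)$ and
$\chi(\overline G)$}{inertia and clique covers} in random graphs}

Kwan and Wigderson~\cite[Conjecture~4.1]{KW} conjectured that
$n_{\geq0}(G)=\Omega(n/\log n)$ for $G\sim G(n,1/2)$. Chen and
Zhang~\cite{CZ} proved this in the form
$n_{\geq0}(G)\geq n/(32801\log(2n))$, and obtained the same order for
each fixed edge probability $p$. Put
\[
 d=n\log(1/p).
\]
When $p$ is close to one, $d$ is essentially the average degree of
$\overline G$. If the dependence on $p$ is tracked, their proof gives a
bound of order $d/\log n$, whereas $\chi(\overline G)$ has order
$d/\log d$.

The same gap was present for the larger parameters in~\eqref{eq:chain}.
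Alon, Balla, Gishboliner, Mond, and Mousset~\cite{ABGMM} proved
$\mr(G)\geq d/(80\log n)$ for $p\geq1/n$. They left open the range
$1\ll d\leq n^{o(1)}$, and asked whether the real minrank of $G(n,1/2)$
is $(1+o(1))\chi(\overline G)$.

Our main theorem covers every edge probability, and it locates the
leading constant within a factor of two.

\begin{theorem}\label{thm:main}
Let $G\sim G(n,p)$, where $p=p(n)$.
\begin{enumerate}
\item\label{item:lower}
There are absolute constants $c,d_0>0$ such that, if $p\geq1/n$ and
$d\geq d_0$, then $n_{\geq0}(G)\geq cd/\log d$ with probability at least
$1-2d^{-n}$.
\item\label{item:order}
There is an absolute constant $c'>0$ such that, for every sequence
$p(n)\in[0,1]$, with high probability
\[
 c'\chi(\overline G)\leq n_{\geq0}(G)\leq\chi(\overline G).
\]
\item\label{item:constant}
If $p=n^{-o(1)}$ and $d\to\infty$, then with high probability
\[
 n_{\geq0}(G)\geq\Bigl(\frac14-o(1)\Bigr)\frac d{\log d}
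 \qquad\text{and}\qquad
 \xi(G)\geq\Bigl(\frac12-o(1)\Bigr)\frac d{\log d}.
\]
\end{enumerate}
\end{theorem}

With high probability $\chi(\overline G)=(1/2+o(1))d/\log d$, both when
$p\in(0,1)$ is fixed~\cite{Bollobas} and when $p\to1$ and
$d\to\infty$~\cite{Luczak}. In these cases part~\ref{item:constant} gives
\[
 n_{\geq0}(G)\geq\bigl(\tfrac12-o(1)\bigr)\chi(\overline G)
 \qquad\text{and}\qquad
 \xi(G)=(1+o(1))\chi(\overline G).
\]
In particular, $G\sim G(n,1/2)$ satisfies, with high probability,
\begin{equation}\label{eq:half}
 (1-o(1))\frac n{4\log_2n}\leq n_{\geq0}(G)
 \leq(1+o(1))\frac n{2\log_2n}.
\end{equation}
Part~\ref{item:order} settles the range left open in~\cite{ABGMM} over
the real and complex fields, and the estimate for $\xi(G)$ answers the
positive semidefinite case of their question. We do not determine the
leading constant of $n_{\geq0}(G)$ itself. Remark~\ref{rem:two} shows
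where the factor of two is lost.

We prove parts~\ref{item:lower} and~\ref{item:constant} in
Sections~\ref{sec:order} and~\ref{sec:constant}.
Part~\ref{item:order} follows from part~\ref{item:lower} and standard
coloring estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{item:order})]
By passing to subsequences we may treat ranges of $p$ separately.
Suppose first that $p\geq1/n$ and $d\geq\log^3n$. Insert the vertices
greedily into $r=\lceil4d/\log d\rceil$ initially empty cliques. At each
step at least $r/2$ cliques have size at most $2n/r$. The new vertex
extends each of them independently with probability at least
$p^{2n/r}\geq d^{-1/2}$. The procedure therefore fails with probability
at most $n\exp(-2\sqrt d/\log d)=o(1)$, and
$\chi(\overline G)=O(d/\log d)$.

\L uczak~\cite{Luczak} gives the same bound for $d_1\leq d\leq\log^3n$,
where $d_1\geq d_0$ is a large constant. In both ranges we apply
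part~\ref{item:lower}. If $d<d_1$, then $\chi(\overline G)=O(1)$ with
high probability by monotonicity, while $n_{\geq0}(G)\geq1$. If $p<1/n$,
then $n_{\geq0}(G)=\Omega(n)$ by the case $p=1/n$, since deleting edges
cannot decrease $n_{\geq0}$.
\end{proof}

\subsection{The largest \texorpdfstring{$n_{\geq0}(G)$ for graphs with
$\alpha(G)=2$}{inertia bound for independence number two}}

Let $F_2(n)$ be the maximum of $n_{\geq0}(G)$ over $n$-vertex graphs with
$\alpha(G)=2$. Tang, Zhang, and Elphick~\cite{TZE} proved
$F_2(n)=\Omega(n^{1/9})$. Chen and Zhang~\cite{CZ} improved this to
$\Omega(n^{1/3})$. They noted that $F_2(n)\leq(2+o(1))\sqrt{n/\log n}$,
by~\eqref{eq:chain} and the bound of Davies and Illingworth~\cite{DI} on
the chromatic number of triangle-free graphs, and they asked for the
order of $F_2(n)$. We show that the upper bound has the right order.

\begin{theorem}\label{thm:two}
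For every sufficiently large $n$, some $n$-vertex graph $G$ with
$\alpha(G)=2$ has $n_{\geq0}(G)=\Omega(\sqrt{n/\log n})$. Hence
$F_2(n)=\Theta(\sqrt{n/\log n})$.
\end{theorem}

By~\eqref{eq:chain}, the same order holds for the real and complex
minrank. There the previous lower bound was $\Omega(\sqrt n/\log n)$,
from~\cite{Haviv,ABGMM}.

Section~\ref{sec:preliminaries} collects the normalization and
approximation lemmas. Section~\ref{sec:order} bounds the number of large
entries of a matrix inside any set of pairs that has a short
description. Section~\ref{sec:constant} constructs such sets at an
asymptotically optimal cost. Section~\ref{sec:two} constructs the graphs
for Theorem~\ref{thm:two}.

\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Notation.}
A \emph{pair} is a two-element subset of $[n]$. For $e=\{v,w\}$ with
$v<w$ we write $M_e=M_{vw}$. The Euclidean and operator norms are denoted
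by $\|\cdot\|$, and the Frobenius norm by $\|\cdot\|_F$. Inner products
are linear in the second argument. We use $I$, $J$ and $\one$ for the
identity matrix, the all-ones matrix and the all-ones vector, and $e_v$
for a standard basis vector. A Hermitian matrix $B$ has spectral parts
$B_\pm\succeq0$ with $B=B_+-B_-$ and $B_+B_-=0$, and $|B|=B_++B_-$.

\subsection{Diagonal normalization with bounded rows}

Let $\B(G)$ be the set of Hermitian matrices $B$ such that $B_e=0$ for
every nonedge $e$ and all diagonal entries of $B_+$ and $B_-$ are at most
one. Such a matrix has $|B_e|\leq2$ and $|B_{vv}|\leq1$. For $K>0$, call
$M$ \emph{$K$-bounded} if
\[
 M\succeq0\qquad\text{and}\qquad M_{vv}+(M^2)_{vv}/K\leq1
 \quad(v\in[n]).
\]
The next lemma modifies the normalization of~\cite[Lemma~2.1]{CZ} by a
quadratic term, which controls the row norms.

\begin{lemma}\label{lem:normalize}
For every graph $G$ and every $K>0$, there is $B\in\B(G)$ such that $B_+$
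and $B_-$ are $K$-bounded and
\begin{equation}\label{eq:rank}
 n_{\geq0}(G)\geq\frac{(n-\|B\|_F^2/K)^2}{\|B_+\|_F^2}.
\end{equation}
The same holds with $\xi(G)$ in place of $n_{\geq0}(G)$, and then with
$B_-=0$.
\end{lemma}

\begin{proof}
For the first assertion take an optimal $A\in\W(G)$ and let
$C=A+\delta I$. For small $\delta>0$, the matrix $C$ is nonsingular and
has $n_{\geq0}(G)$ positive eigenvalues. For the second assertion let
$C\succeq0$ attain $\xi(G)$. For $t\in\mathbb R^n$ put
$D=\diag(e^{t_v/2})$, $B=DCD$, and
\[
 \Phi(t)=\tr B_++\frac{\tr B^2}{2K}-\sum_vt_v.
\]
Since $\Phi(t)\geq\sum_v(C_{vv}e^{t_v}-t_v)$ and $C_{vv}>0$, the function
$\Phi$ attains its minimum.

If $C$ is nonsingular, then $\tr B_+$ is differentiable, and its gradient
with respect to $B$ is the positive spectral projection. If
$C\succeq0$, then $\tr B_+=\tr B$. As
$\partial B/\partial t_v=(e_ve_v^*B+Be_ve_v^*)/2$, in both cases a
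minimizer satisfies
\[
 (B_+)_{vv}+(B^2)_{vv}/K=1\qquad(v\in[n]).
\]
We have $B_\pm^2\preceq B^2$, and $(B_-)_{vv}<(B_+)_{vv}$ because
$B_{vv}>0$. Thus $B_\pm$ are $K$-bounded, and
$\tr B_+=n-\|B\|_F^2/K$. By Sylvester's law of inertia, $\rank B_+$ is
the parameter in question. Finally, Cauchy--Schwarz gives
$\rank B_+\geq(\tr B_+)^2/\|B_+\|_F^2$.
\end{proof}

\subsection{The log-determinant potential}

A \emph{body} is a compact convex set of positive semidefinite Hermitian
matrices that contains a positive definite matrix. Its \emph{center} is
the unique maximizer of $\log\det$. Cutting off centers and telescoping
the resulting changes of $\log\det$ is the main idea of~\cite{CZ}. The
curvature estimate behind it goes back to Christiano~\cite{Christiano}.
We need it for arbitrary test vectors.

\begin{lemma}\label{lem:logdet}
Let $\mathcal K'\subseteq\mathcal K$ be bodies with centers $X'$ and $X$.
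If $c^*Yc\leq\beta$ and $c'^*Yc'\leq\beta$ for all $Y\in\mathcal K$, then
\[
 \log\det X-\log\det X'\geq\frac{|c^*(X'-X)c'|^2}{2\beta^2}.
\]
\end{lemma}

\begin{proof}
Let $\Delta=X'-X$, $Y=X+t\Delta$ and $g(t)=-\log\det Y$ for
$0\leq t\leq1$. Then $g'(0)\geq0$, because $X$ is the center of
$\mathcal K$. By Cauchy--Schwarz,
\[
 |c^*\Delta c'|^2\leq(c^*Yc)(c'^*Yc')\,\|Y^{-1/2}\Delta Y^{-1/2}\|_F^2
 \leq\beta^2g''(t).
\]
Taylor's formula completes the proof.
\end{proof}

\subsection{Levels and codes}\label{sec:codes}

Given $d>1$ and $0<\gamma\leq1$, put $\eps_\ell=(1+\gamma)^{-\ell}$, and
let $m$ be the least integer with $\eps_m^2\leq1/d$. The integers
$0,\ldots,m$ are the \emph{levels}. We use the weighted mean
\[
 \Av b_\ell=\sum_{\ell<m}(\eps_\ell^2-\eps_{\ell+1}^2)b_\ell+\eps_m^2b_m,
\]
whose weights sum to one. Summation by parts gives
\begin{equation}\label{eq:parts}
 \Av(b_0+\cdots+b_\ell)=\sum_{\ell=0}^m\eps_\ell^2b_\ell.
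\end{equation}
In particular, $\Av\one[x\geq\eps_\ell]$ is the square of the largest
$\eps_\ell\leq x$, or zero if there is none. Hence
\begin{equation}\label{eq:layers}
 \frac{x^2}{(1+\gamma)^2}-\frac1d\leq\Av\one[x\geq\eps_\ell]\leq x^2
 \qquad(0\leq x\leq1+\gamma).
\end{equation}

A \emph{code} on a countable set is a function $\kappa$ with values in
$[0,\infty]$ and $\sum_xe^{-\kappa(x)}\leq1$. We call $\kappa(x)$ the
\emph{cost} of the message $x$. If several messages are sent in turn, and
the code for each depends only on the earlier messages, then the total
cost is again a code. We use three codes:
\begin{itemize}
\item a subset of $[n]$ costs $n\log2$;
\item a word of length $h$ over an alphabet of size $N$ costs
$(h+1)\log(2N)$;
\item for a fixed $t\geq2$, a multiset of $h$ elements of an $N$-element
set costs $h\log t+2N/t$.
\end{itemize}
The last is a code because $(1-1/t)^{-N}\leq e^{2N/t}$.

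\subsection{Approximation by sampled vectors}

Let $S$ contain each element of a finite set independently with
probability $\eta$. Suppose that a procedure examines distinct elements
for membership in $S$, and that its choices, including when to stop,
depend on $S$ only through the earlier answers. Each answer is positive
with conditional probability $\eta$, so
\begin{equation}\label{eq:exposure}
 \E(\text{number examined})=\eta^{-1}\,\E(\text{number found in }S).
\end{equation}
We combine this with the matching pursuit of Mallat and Zhang~\cite{MZ}.
Let $\gamma\leq1/10$, and let $\Theta$ be the smallest group of roots of
unity with $2\cos(\pi/|\Theta|)\geq2-\gamma$.

\begin{lemma}\label{lem:pursuit}
Let $x$ be a vector. For each level $\ell$ let $\delta_\ell>0$, let
$W_\ell\subseteq[n]$, and let $y_{w,\ell}$, $w\in W_\ell$, be vectors
with $\|y_{w,\ell}\|^2\leq1+\gamma$. Let $S\subseteq[n]$ be random as
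above. There are multisets $F_\ell$ of elements of
$(S\cap W_\ell)\times\Theta$, called \emph{steps}, such that the vectors
\[
 \hat x_\ell=\sum_{j\leq\ell}\ \sum_{(w,\omega)\in F_j}
 \delta_j\omega y_{w,j}
\]
always satisfy $\|\hat x_\ell\|\leq2\|x\|$ and
$(1-2\gamma)\sum_\ell\delta_\ell^2|F_\ell|\leq\|x\|^2$, and
\[
 \E\bigl|\{w\in W_\ell:|\ip{x-\hat x_\ell}{y_{w,\ell}}|\geq\delta_\ell\}\bigr|
 \leq\eta^{-1}\sum_{j\leq\ell}\E|F_j|.
\]
\end{lemma}

\begin{proof}
Start with $\hat x=0$. At level $\ell$, as long as possible, take the
first undiscarded $w\in W_\ell$ with
$|\ip{x-\hat x}{y_{w,\ell}}|\geq\delta_\ell$. If $w\notin S$, discard it
permanently. Otherwise add $\delta_\ell\omega y_{w,\ell}$ to $\hat x$,
with the best $\omega\in\Theta$. This decreases $\|x-\hat x\|^2$ by at
least $(2-\gamma)\delta_\ell^2-(1+\gamma)\delta_\ell^2$, which proves the
first two assertions. Every index counted in the third has been
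discarded, and every index found in $S$ produces a step. Now
apply~\eqref{eq:exposure}.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:main}(\ref{item:lower})}{1.2(1)}}
\label{sec:order}

We work under a hypothesis that will also hold for the graphs of
Section~\ref{sec:two}.

\begin{definition}
Let $a>0$ and $a/(1+a)\leq q\leq1$. A random graph $G$ on $[n]$ is
\emph{$(a,q)$-scattered} if, for all disjoint sets of pairs $P$ and $Q$,
\[
 \PP\bigl(P\subseteq E(G),\ Q\subseteq E(\overline G)\bigr)
 \leq2e^{-a|P|}q^{|Q|}.
\]
\end{definition}

The graph $G(n,p)$ is $(a,q)$-scattered with $a=\log(1/p)$ and
$q=1-p\leq a$. From now on we write
\[
 d=an,\qquad L=\log d,\qquad k=L/a.
\]

\subsection{Large entries in a described set}

Two features distinguish the next argument from the tree of cuts
in~\cite{CZ}. The cuts form an unordered set, and they are made only at
nonedges or in an independent sparse sample, in the spirit of the second
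sample of Vapnik and Chervonenkis~\cite{VC}. As a result, the cost
$\log t$ of a cut can be much smaller than $\log n$.

\begin{lemma}\label{lem:cuts}
Let $G$ be $(a,q)$-scattered with $d>1$. Fix $0<\gamma\leq1$, $t\geq2$,
$s>0$, and codes $\kappa_0,\ldots,\kappa_m$ on sets of pairs. Put
$\lambda_\ell(R)=\kappa_\ell(R)+10(m+1)q|R|/t$. With probability at least
$1-2e^{-s}$, every $B\in\B(G)$ and every chain
$R_0\subseteq\cdots\subseteq R_m$ of sets of pairs satisfy
\[
 a\Av\bigl|\{e\in R_\ell:|B_e|\geq\gamma\eps_\ell\}\bigr|
 \leq\Av\lambda_\ell(R_\ell)+\frac{360n}{\gamma^2}(\log t+a+1)+s.
\]
\end{lemma}

\begin{proof}
For a matrix $X$ of order $2n$ and $e=\{v,w\}$ with $v<w$, write
$X[e]=X_{v,n+w}$. A \emph{cut at $e$} is one of the at most $5(m+1)$
constraints
\[
 X[e]=0,\qquad\text{or}\qquad
 \re(\overline\omega X[e])\geq\tfrac23\gamma\eps_j
 \quad(\omega\in\{\pm1,\pm i\},\ 0\leq j\leq m).
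\]
A set $F$ of cuts at distinct pairs is \emph{admissible} if the positive
semidefinite matrices that satisfy $F$ and have diagonal entries at most
$3$ form a body. Let $X_F$ be its center, and put
\[
 P_\ell(R,F)=\{e\in R:\ F\text{ has no cut at }e,\
 |X_F[e]|\geq\gamma\eps_\ell/3\}.
\]
None of these objects depends on $G$.

We first define the event. Let $\Omega$ contain each pair independently
with probability $q$, independently of $G$. Put
\[
 Z_\ell=\sum_{R,F}t^{-|F|}\exp\bigl(a|P_\ell(R,F)|-\lambda_\ell(R)\bigr).
\]
The sum is over all $R$ and all admissible $F$ such that
$P_\ell(R,F)\subseteq E(G)$ and every cut of $F$ is at a pair in
$R\cap(\Omega\cup E(\overline G))$. A fixed $(R,F)$ with cuts in $R$
qualifies with probability at most $2e^{-a|P_\ell(R,F)|}(2q)^{|F|}$.
Therefore
\[
 \E Z_\ell\leq2\sum_Re^{-\lambda_\ell(R)}
 \Bigl(1+\frac{10(m+1)q}t\Bigr)^{|R|}\leq2.
\]
By Markov's inequality, $G$ satisfies $\E_\Omega\Av Z_\ell\leq e^s$ with
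probability at least $1-2e^{-s}$. Fix such a graph. All remaining
expectations are over $\Omega$, and Jensen's inequality gives
\begin{equation}\label{eq:logZ}
 \E\Av\log Z_\ell\leq s.
\end{equation}

Now fix $B$ and the chain. We may assume that each $\kappa_\ell(R_\ell)$
is finite. The matrix
\[
 \Gamma=I+\begin{pmatrix}|B|&B\\B&|B|\end{pmatrix}\succeq I
\]
has diagonal entries at most $3$, and $\Gamma[e]=B_e$. Start with
$F=\varnothing$. At level $\ell$ apply the following rules, in a fixed
order of preference, until neither is applicable.
\begin{enumerate}
\item If $P_\ell(R_\ell,F)$ contains a nonedge $e$, add the cut $X[e]=0$.
\item If some $e\in R_\ell$ that has not yet been examined has
$|B_e|\geq\gamma\eps_\ell$ and $|X_F[e]|<\gamma\eps_\ell/3$, examine
whether $e\in\Omega$. If so, add a cut
$\re(\overline\omega X[e])\geq\frac23\gamma\eps_\ell$ that $\Gamma$
satisfies.
\end{enumerate}
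The cut in the second rule exists because $1/\sqrt2>2/3$. That rule
concerns only edges, so no pair is cut twice. As $\Gamma$ satisfies all
the cuts, $F$ remains admissible and $0\leq\log\det X_F\leq2n\log3$.

A cut at $e$ made at level $\ell$ moves $X_F[e]$ by at least
$\gamma\eps_\ell/3$. By Lemma~\ref{lem:logdet} with $\beta=3$, it lowers
$\log\det X_F$ by at least $\gamma^2\eps_\ell^2/162$. Let $F_\ell$ be the
set of all cuts at the end of level $\ell$. Then~\eqref{eq:parts} gives
\begin{equation}\label{eq:few-cuts}
 \Av|F_\ell|\leq324n\gamma^{-2}\log3\leq360n\gamma^{-2}.
\end{equation}

Write $P_\ell=P_\ell(R_\ell,F_\ell)$. Since the first rule no longer
applies, $(R_\ell,F_\ell)$ contributes to $Z_\ell$, and so
\[
 a|P_\ell|\leq\lambda_\ell(R_\ell)+|F_\ell|\log t+\log Z_\ell.
\]
Since the second rule no longer applies, each $e\in R_\ell$ with
$|B_e|\geq\gamma\eps_\ell$ lies in $P_\ell$ or has been examined.
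By~\eqref{eq:exposure}, the expected number of pairs examined up to level
$\ell$ is at most $\E|F_\ell|/q$, and $a/q\leq1+a$. Taking expectations,
averaging over the levels, and using~\eqref{eq:logZ}
and~\eqref{eq:few-cuts} proves the lemma.
\end{proof}

\subsection{Energy and inertia at every density}

The following theorem contains Theorem~\ref{thm:main}(\ref{item:lower}),
since $qn\leq d$ for $G(n,p)$.

\begin{theorem}\label{thm:energy}
There are absolute constants $C_0,d_0$ with the following property. Let
$G$ be $(a,q)$-scattered, with $a\leq\log n$, $d\geq d_0$ and
$qn\leq d^2$. Then, with probability at least $1-2d^{-n}$,
\[
 \|B\|_F^2\leq C_0nk\quad\text{for all }B\in\B(G),
 \qquad\text{and}\qquad
 n_{\geq0}(G)\geq\frac d{4C_0\log d}.
\]
\end{theorem}

\begin{proof}
We have $a\leq L$. Indeed, this is clear if $a<1$, and otherwise
$d\geq n$. Apply Lemma~\ref{lem:cuts} with $\gamma=1$, $t=10(m+1)d^2$ and
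$s=nL$. Take each $R_\ell$ to be the set of all pairs, with cost zero.
Then $\lambda_\ell(R_\ell)\leq n$ and $\log t=O(L)$, so
\[
 \Av|\{e:|B_e|\geq\eps_\ell\}|=O(nk).
\]
By~\eqref{eq:layers}, $\|B\|_F^2=O(n+nk+n^2/d)=O(nk)$.
Lemma~\ref{lem:normalize} with $K=2C_0k$ now gives
$n_{\geq0}(G)\geq(n/2)^2/(C_0nk)=d/(4C_0L)$.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:main}(\ref{item:constant})}{1.2(3)}}
\label{sec:constant}

In this section $a=\log(1/p)=o(\log n)$ and $d\to\infty$. We fix
$0<\gamma\leq1/10$ and allow implied constants to depend on $\gamma$.
Thus $m=O(L)$. Also $k\to\infty$, because $k\geq L$ if $a<1$, and
$k\geq(\log n)/a$ otherwise. Put
\[
 K=kL,\qquad\eta=\frac{\sqrt{\min(k,L)}}k.
\]
Then
\begin{equation}\label{eq:eta}
 \eta\to0,\qquad\eta k\to\infty,\qquad\eta k\leq L,\qquad
 \eta n\leq d,\qquad\eta\log n=o(L).
\end{equation}
For the last estimate, note that $L\geq\log n$ if $a\geq1$. If $a<1$,
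then $d/\log d\leq n/\log n$, which says that $k\geq\log n$.

\subsection{Locating the large entries of a Gram matrix}

We shall describe sets $R_\ell$ that contain most of the large entries of
a $K$-bounded matrix. It is convenient to speak of a sender, who knows
the matrix, and a receiver, who knows only $n$, $p$, $\gamma$ and the
messages. The sender approximates all vectors by combinations of
$O(\eta n)$ sampled vectors and transmits the coefficients. The next
lemma shows that inner products of these combinations can then be sent
cheaply.

\begin{lemma}\label{lem:transmit}
Let the sender know a positive definite matrix $\Gamma$ with diagonal
entries at most $2$, and let the receiver know its order $s$. Suppose
that at each level $\ell$ the receiver knows a list of at most $n^2$
tests $(c,c')$ with $c^*\Gamma c\leq8$ and $c'^*\Gamma c'\leq8$. Then one
message at each level conveys all listed values $c^*\Gamma c'$ with error
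at most $\gamma\eps_\ell/4$. The costs $b_\ell$ of these messages satisfy
\[
 \sum_\ell\eps_\ell^2b_\ell
 =O\Bigl(\Bigl(1+\log\frac{2^s}{\det\Gamma}\Bigr)\log n\Bigr).
\]
\end{lemma}

\begin{proof}
The receiver maintains a body containing $\Gamma$. Initially it consists
of all $X\succeq0$ with diagonal entries at most $2$. At level $\ell$ he
imposes $c^*Xc\leq8$ and $c'^*Xc'\leq8$ for all tests. While the center
$X_0$ errs by more than $\delta=\gamma\eps_\ell/4$ on some test, the
sender names that test and an $\omega\in\{\pm1,\pm i\}$ for which
\[
 \re\bigl(\overline\omega\,c^*(X-X_0)c'\bigr)\geq\delta/2
\]
holds at $X=\Gamma$. The receiver imposes this constraint. By
Lemma~\ref{lem:logdet}, $\log\det X_0$ drops by at least $\delta^2/512$.
It never increases, and it stays between $\log\det\Gamma$ and $s\log2$.
The message at level $\ell$ is thus a word of length $h_\ell$ over an
alphabet of size $4n^2$, where
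$\sum_\ell\eps_\ell^2h_\ell=O(\log(2^s/\det\Gamma))$.
\end{proof}

\begin{lemma}\label{lem:regions}
There are codes $\kappa_0,\ldots,\kappa_m$ on sets of pairs, depending
only on $n,p,\gamma$, such that for large $n$ every $K$-bounded matrix
$M$ admits a chain $R_0\subseteq\cdots\subseteq R_m$ with
\begin{align}
 \Av\kappa_\ell(R_\ell)&\leq(1+3\gamma)nL,\label{eq:cost}\\
 \Av|R_\ell|&=O(nkL^5),\label{eq:size}\\
 \Av\bigl|\{e\notin R_\ell:|M_e|\geq(1+\gamma)\eps_\ell\}\bigr|&=o(nk).
 \label{eq:missed}
\end{align}
The estimates are uniform in $M$.
\end{lemma}

\begin{proof}
Define vectors in $\C^n\oplus\C^n$ by
\[
 x_v=\bigl((M+M^2/K)^{1/2}e_v,\ 0\bigr),\qquad
 y_v=\bigl(M^{1/2}(I+M/K)^{-1/2}e_v,\ \sqrt\gamma\,e_v\bigr).
\]
Then $\ip{x_v}{y_w}=M_{vw}$, $\|x_v\|\leq1$ and
$\|y_v\|^2\leq1+\gamma$. The Gram matrix of the $y_v$ lies between
$\gamma I$ and $(K+1)I$. In particular,
\begin{equation}\label{eq:frame}
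 \sum_vy_vy_v^*\preceq(K+1)I.
\end{equation}

\smallskip\noindent
\textbf{Step 1.} \emph{Approximating the rows.}
Let $S\subseteq[n]$ be random with density $\eta$. For each $v$ apply
Lemma~\ref{lem:pursuit} to $x_v$, with $W_\ell=[n]$, $y_{w,\ell}=y_w$ and
$\delta_\ell=\eps_\ell$. Denote the resulting vectors by $x_{v,\ell}$, so
that $\|x_{v,\ell}\|\leq2$. Let $f_\ell$ be the total number of these
\emph{row steps} at level $\ell$. Then
\begin{equation}\label{eq:row-steps}
 \sum_\ell\eps_\ell^2f_\ell\leq\frac n{1-2\gamma}.
\end{equation}
Call $(v,w)$ a \emph{row error} at level $\ell$ if
$|M_{vw}-\ip{x_{v,\ell}}{y_w}|\geq\eps_\ell$. By
Lemma~\ref{lem:pursuit} and~\eqref{eq:parts}, the mean $\Av$ of the
number of row errors has expectation $O(n/\eta)$. By Markov's inequality
we may fix $S$ so that this mean is $O(n/\eta)$ and $|S|\leq3\eta n$.

\smallskip\noindent
\textbf{Step 2.} \emph{Approximating the columns.}
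Put
\[
 T=I+\frac1{KL^3}\sum_{v,\ell}x_{v,\ell}x_{v,\ell}^*,
 \qquad\text{so that}\qquad\tr(T-I)=O\Bigl(\frac n{KL^2}\Bigr).
\]
Call $w$ \emph{heavy} if $\ip{y_w}{Ty_w}>2$. By~\eqref{eq:frame},
$\sum_w\ip{y_w}{(T-I)y_w}=O(n/L^2)$. Hence there are $O(n/L^2)$ heavy
vertices. Let
\[
 W_\ell(w)=\{v:|\ip{x_{w,\ell}}{y_v}|\geq\gamma\eps_\ell\}.
\]
Take a new random set $S'$ with density $\eta$. For each nonheavy $w$
apply Lemma~\ref{lem:pursuit} to $T^{1/2}y_w$, with the sample $S'$, the
vectors $\frac12T^{-1/2}x_{v,\ell}$ for $v\in W_\ell(w)$, and
$\delta_\ell=\gamma\eps_\ell/8$. Write the resulting vectors as
$T^{-1/2}z_{w,\ell}$. Then $z_{w,\ell}$ is a combination of the $x_{v,j}$
with $j\leq\ell$, and its coefficients are determined by these
\emph{column steps}. For heavy $w$ put $z_{w,\ell}=0$. In all cases
$\ip{z_{w,\ell}}{T^{-1}z_{w,\ell}}\leq8$. The definition of $T$ then
gives
\begin{equation}\label{eq:predicted-energy}
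 \sum_v|\ip{x_{v,\ell}}{T^{-1}z_{w,\ell}}|^2
 \leq KL^3\ip{z_{w,\ell}}{T^{-1}z_{w,\ell}}\leq8KL^3.
\end{equation}

The total numbers $f'_\ell$ of column steps satisfy
$\sum_\ell\eps_\ell^2f'_\ell=O(n)$. Call $(v,w)$ a \emph{column error} at
level $\ell$ if $w$ is not heavy, $v\in W_\ell(w)$, and
\[
 |\ip{x_{v,\ell}}{y_w}-\ip{x_{v,\ell}}{T^{-1}z_{w,\ell}}|
 \geq\gamma\eps_\ell/4.
\]
These are exactly the indices counted in Lemma~\ref{lem:pursuit}. By
Markov's inequality we may fix $S'$ so that $|S'|\leq4\eta n$, the mean
number of column errors is $O(n/\eta)$, and
\begin{equation}\label{eq:sample-energy}
 \sum_\ell\sum_w\sum_{v\in S'}|\ip{x_{w,\ell}}{y_v}|^2
 =O(\eta nKL)=O(nL^3).
\end{equation}
The expectation of this last sum is bounded using~\eqref{eq:frame}.

\smallskip\noindent
\textbf{Step 3.} \emph{The messages.}
The vectors $y_i$, $i\in S\cup S'$, form a basis of a space that contains
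all $x_{v,\ell}$ and $z_{w,\ell}$. Consider the two matrices
\[
 \Gamma=(\ip{y_i}{y_j})_{i,j\in S\cup S'},\qquad
 \Gamma'=(\ip{y_i}{T^{-1}y_j})_{i,j\in S\cup S'}.
\]
They have order $s\leq7\eta n$ and diagonal entries at most $2$, and
$\det\Gamma\geq\gamma^s$. The range of $T-I$ lies in the same space, so
$\det\Gamma'=\det\Gamma/\det T$. Moreover,
$\log\det T\leq\tr(T-I)=O(\eta n)$. For either matrix, the bound in
Lemma~\ref{lem:transmit} is therefore $O((1+\eta n)\log n)=o(nL)$.

The sender first transmits $S$ and $S'$, at cost $O(n)$. At level $\ell$
she sends four messages.
\begin{enumerate}
\item She sends the row steps, as a multiset in $[n]\times S\times\Theta$
with parameter $t=d$. As $|S|\leq3d$, the cost is $f_\ell L+O(n)$. The
receiver now knows the coordinates of all $x_{v,\ell}$ in the basis.
\item She sends the values $\ip{x_{w,\ell}}{y_v}$ for $w\in[n]$ and
$v\in S'$, using Lemma~\ref{lem:transmit} for $\Gamma$. Let $U_\ell$ be
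the set of $(w,v)$ whose received value has modulus at least
$\gamma\eps_\ell/2$. It contains every $(w,v)$ with
$v\in W_\ell(w)\cap S'$. By~\eqref{eq:sample-energy},
$|U_\ell|=O(nL^3/\eps_\ell^2)$.
\item She sends the column steps, as a multiset in $U_\ell\times\Theta$
with parameter $t=L^4$. The cost is $4f'_\ell\log L+O(n/(L\eps_\ell^2))$.
The receiver now knows the coordinates of all $z_{w,\ell}$.
\item She sends the values $\ip{x_{v,\ell}}{T^{-1}z_{w,\ell}}$ for
$v,w\in[n]$, using Lemma~\ref{lem:transmit} for $\Gamma'$.
\end{enumerate}
Starting from $R_{-1}=\varnothing$, the receiver forms $R_\ell$ by adding
to $R_{\ell-1}$ each pair $\{v,w\}$ for which a value in the fourth
message has modulus at least $\gamma\eps_\ell/2$.

Let $\kappa_\ell(R)$ be the least cost of a sequence of messages up to
level $\ell$ that leads the receiver to $R_\ell=R$, and let it be
infinite if there is none. This is a code, and it does not depend on $M$.
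By~\eqref{eq:parts} and~\eqref{eq:row-steps},
\[
 \Av\kappa_\ell(R_\ell)\leq\frac{nL}{1-2\gamma}+O(n\log L)+o(nL),
\]
which proves~\eqref{eq:cost}. By~\eqref{eq:predicted-energy}, level
$\ell$ adds $O(nKL^3/\eps_\ell^2)$ pairs. Together with~\eqref{eq:parts}
and $m=O(L)$, this proves~\eqref{eq:size}.

\smallskip\noindent
\textbf{Step 4.} \emph{The missed pairs.}
Suppose that $v\ne w$, that $|M_{vw}|\geq(1+\gamma)\eps_\ell$, and that
neither $(v,w)$ nor $(w,v)$ is a row error at level $\ell$. Since $M$ is
Hermitian, we have both
\[
 |\ip{x_{v,\ell}}{y_w}|\geq\gamma\eps_\ell
 \qquad\text{and}\qquad v\in W_\ell(w).
\]
If in addition $w$ is not heavy and $(v,w)$ is not a column error, then
$|\ip{x_{v,\ell}}{T^{-1}z_{w,\ell}}|\geq3\gamma\eps_\ell/4$, and so
$\{v,w\}\in R_\ell$.

The errors contribute $O(n/\eta)=o(nk)$ to~\eqref{eq:missed}. Each row of
$M$ has squared norm at most $K$. By the upper bound
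in~\eqref{eq:layers}, the pairs that meet a heavy vertex therefore
contribute $O(nK/L^2)=o(nk)$.
\end{proof}

\subsection{The sharp energy estimate}

\begin{theorem}\label{thm:sharp}
With high probability $G\sim G(n,p)$ has the following property. For
every $B\in\B(G)$ and every $K$-bounded matrix $M$,
\[
 \sum_{e:\ |B_e|\geq\gamma|M_e|}|M_e|^2\leq(1+10\gamma)nk.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cuts} with the codes of Lemma~\ref{lem:regions},
$t=L^7$ and $s=n$. Given $M$, take the chain provided by
Lemma~\ref{lem:regions}. Since $qk\leq ak=L$, the
estimates~\eqref{eq:cost} and~\eqref{eq:size} give
$\Av\lambda_\ell(R_\ell)\leq(1+3\gamma)nL+O(n)$. Also
$\log t+a+1=o(L)$. Hence
\[
 \Av\bigl|\{e\in R_\ell:|B_e|\geq\gamma\eps_\ell\}\bigr|
 \leq(1+3\gamma+o(1))nk.
\]
A pair with $|B_e|\geq\gamma|M_e|$ and $|M_e|\geq(1+\gamma)\eps_\ell$ is
counted either here or in~\eqref{eq:missed}. Using~\eqref{eq:layers} with
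$x=|M_e|/(1+\gamma)$, and $n^2/d=o(nk)$, we bound the sum in the theorem
by $(1+\gamma)^4(1+3\gamma+o(1))nk$. For large $n$ this is at most
$(1+10\gamma)nk$.
\end{proof}

\subsection{From the energy estimate to the leading constants}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{item:constant})]
Work on the events of Theorems~\ref{thm:energy} and~\ref{thm:sharp}. Take
$B$ from Lemma~\ref{lem:normalize} with $K=kL$, and write $M=B_+$ and
$N=B_-$. Since $\|B\|_F^2\leq C_0nk$, the numerator in~\eqref{eq:rank} is
$(1-o(1))n^2$.

For $\xi(G)$ we have $B=M$, so Theorem~\ref{thm:sharp} gives
$\|M\|_F^2\leq n+2(1+10\gamma)nk$.

For $n_{\geq0}(G)$ we use
\[
 \|M\|_F^2=\tr(BM)\leq n+2\sum_e|B_e||M_e|.
\]
The pairs with $|B_e|<\gamma\max(|M_e|,|N_e|)$ contribute at most
$\gamma(\|M\|_F^2+\|N\|_F^2)\leq\gamma C_0nk$ to the right-hand side. For
every other pair,
\begin{equation}\label{eq:loss}
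 |B_e||M_e|\leq(|M_e|+|N_e|)|M_e|
 \leq\tfrac32|M_e|^2+\tfrac12|N_e|^2.
\end{equation}
Applying Theorem~\ref{thm:sharp} to both $M$ and $N$, we obtain
\[
 \|M\|_F^2\leq n+\gamma C_0nk+4(1+10\gamma)nk.
\]
The constant $C_0$ is absolute, $k\to\infty$, and $\gamma$ may be taken
arbitrarily small. Thus~\eqref{eq:rank} gives
$\xi(G)\geq(1-o(1))n/(2k)$ and $n_{\geq0}(G)\geq(1-o(1))n/(4k)$. Finally,
$n/k=d/\log d$.
\end{proof}

\begin{remark}\label{rem:two}
The leading constant in Theorem~\ref{thm:sharp} is optimal, since a
smaller one would contradict $\xi(G)\leq\chi(\overline G)$. The factor of
two in~\eqref{eq:half} is lost in~\eqref{eq:loss}. That inequality is
tight on the support of $B$ when $B$ is a multiple of the adjacency
matrix of a disjoint union of balanced complete bipartite graphs. Such a
matrix has a large kernel, and the small positive eigenvalues of its
perturbations are not detected by~\eqref{eq:rank}. It remains open
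whether $n_{\geq0}(G)=(1+o(1))\chi(\overline G)$ for $G\sim G(n,1/2)$.
\end{remark}

\section{Graphs with independence number two}\label{sec:two}

To apply Theorem~\ref{thm:energy} we need a random triangle-free graph
that is unlikely to miss any prescribed set of pairs. Its density has the
same order as in Kim's lower bound for $R(3,t)$~\cite{Kim}. We add the
vertices one at a time, joining each to a random independent set.
Throughout this section $n$ is large and
\[
 \rho=\sqrt{\frac{\log n}{1000n}}.
\]

\subsection{A random independent set}

For a graph $H$ on at most $n$ vertices, let $A$ be its adjacency matrix
plus $I$. Call $H$ \emph{good} if the row sums of $A$ are at most
$6\rho n$, the off-diagonal entries of $A^2$ are at most $n^{1/10}$, and
$\|A-\rho J\|\leq n^{1/3}$. The process below is a continuous-time form
of the martingale weight process of Martinsson and Steiner~\cite{MS}.

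\begin{lemma}\label{lem:independent}
For every good graph $H$ there are a random nonnegative vector $u$,
indexed by $V(H)$, and an event $\mathcal S$ of probability
$1-\exp(-n^{\Omega(1)})$ with the following properties.
\begin{enumerate}
\item\label{item:set}
On $\mathcal S$, the vector $u$ is the indicator of an independent set
$U$ with $|U|\leq3\rho n$, and every closed neighborhood contains at most
$n^{1/20}$ vertices of $U$.
\item\label{item:moments}
We have $\E u=\rho\one$ and $\|u-\rho\one\|\leq n^{0.26}$, and the
covariance matrix of $u$ has norm at most $n^{-0.46}$.
\item\label{item:pairs}
$\PP(\mathcal S,\ y,z\in U)\leq n^{-0.98}$ for distinct vertices $y,z$.
\item\label{item:hit}
$\PP(\mathcal S,\ U\cap T=\varnothing)\leq e^{-\rho|T|/4}$ for every
$T\subseteq V(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We run a process for $0\leq t\leq1$, starting from $U=\varnothing$ and
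weights $w=\rho\one$. A vertex $y$ enters $U$ at rate $w_y$. When it
does, all weights in its closed neighborhood become zero. Between these
jumps, $dw_z/dt=w_z(Aw)_z$. Thus $U$ is independent, and each $w_z$ has
zero drift. Write $|w|=\sum_yw_y$ and $Y=|U|-\int_0^t|w|$. We stop early
if
\[
 \max_z(Aw)_z\geq7\rho^2n,\qquad|w|\geq2\rho n,
 \qquad\text{or}\qquad|Y|\geq n^{1/3}.
\]
The first two quantities have no upward jumps. Up to and including the
stopping time we therefore have $|U|\leq3\rho n$ and
$w_z\leq\rho e^{7\rho^2n}\leq n^{-0.49}$.

We first show that an early stop is unlikely. Consider a martingale of
this process whose jumps are at most $1/\lambda$ and whose predictable
quadratic variation is at most $\sigma^2$. Since $e^x-1-x\leq x^2$ for
$x\leq1$, the usual exponential supermartingale shows that it ever
exceeds its initial value by $h$ with probability at most
$\exp(-\lambda h+\lambda^2\sigma^2)$. We apply this three times.
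\begin{itemize}
\item The martingale $(Aw)_z$ starts at no more than $6\rho^2n$ and jumps
only downwards. The entry of $y\ne z$ changes it by at most
$n^{1/10}n^{-0.49}$, and that of $z$ by at most $\log n$. So
$\sigma^2\leq2\rho n\cdot n^{-0.78}+n^{-0.49}\log^2n\leq n^{-1/4}$. Take
$h=\rho^2n$ and $\lambda=n^{1/8}$.
\item The martingale $|w|$ starts at no more than $\rho n$, jumps only
downwards, and has $\sigma^2\leq2\rho n\log^2n$. Take $h=\rho n$ and
$\lambda=n^{-0.3}$.
\item The martingales $\pm Y$ have $\sigma^2\leq2\rho n$. Take
$h=n^{1/3}$ and $\lambda=n^{-0.3}$.
\end{itemize}
Also, the vertices of a closed neighborhood enter $U$ at total rate at
most $\log n$, so their number is dominated by a Poisson variable with
this mean. Let $\mathcal S$ be the event that there is no early stop and
that none of these numbers exceeds $n^{1/20}$. It has the required
probability.

Let $u$ be the final value of the stopped martingale $\one_U+(1-t)w$.
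Then part~\ref{item:set} holds, $\E u=\rho\one$, and
$\|u-\rho\one\|\leq\sqrt{3\rho n}+2n^{0.01}\leq n^{0.26}$. With
$D=\diag(w)$, the entry of $y$ changes this martingale by
$e_y-(1-t)DAe_y$. Its quadratic variation therefore grows at a rate
bounded by the matrix $2D+2DADAD$, whose norm is at most
$2n^{-0.49}+2n^{-1.47}(6\rho n)^2\leq n^{-0.46}$. This proves
part~\ref{item:moments}. The entries into $U$ can be obtained by thinning
independent Poisson processes of rate $n^{-0.49}$, one for each vertex.
This proves part~\ref{item:pairs}.

For part~\ref{item:hit}, let $w_T$ agree with $w$ on $T$ and vanish
elsewhere. Put
\[
 \mu=|w_T|,\qquad\zeta=(A-\rho J)w_T,\qquad
 \phi=(1-\rho)^{-|U|}\exp\Bigl(-\rho\int_0^t|w|\Bigr).
\]
Up to the stopping time, $\log\phi=\rho Y+O(\rho^2|U|)=o(1)$ and
$|\zeta_y|\leq7\rho^2n$. Moreover,
\begin{equation}\label{eq:zeta}
 \sum_yw_y\zeta_y^2\leq n^{-0.49}n^{2/3}\|w_T\|^2\leq n^{-0.3}\mu,
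 \qquad
 \sum_yw_y|\zeta_y|\leq\ip{Aw}{w_T}+\rho\mu|w|\leq9\rho^2n\mu.
\end{equation}
Between jumps, $\phi\mu$ has derivative $\phi\sum_yw_y\zeta_y$. When $y$
enters $U$, the mass $\mu$ becomes $(1-\rho)\mu-\zeta_y$, so $\phi\mu$
changes by $-\phi\zeta_y/(1-\rho)$. Let $b=(1-t)\phi/4$ and
\[
 Z=\one[U\cap T=\varnothing]\,e^{-b\mu}.
\]
The drift of $Z$ equals $Z$ times
\[
 \frac{\phi\mu}4-\mu-b\sum_{y\in T}w_y\zeta_y
 +\sum_{y\notin T}w_y\bigl(e^{b\zeta_y/(1-\rho)}-1-b\zeta_y\bigr).
\]
The first sum is $o(\mu)$ by Cauchy--Schwarz and~\eqref{eq:zeta}. In the
second, the bracket is at most $\zeta_y^2e^{|\zeta_y|}+\rho|\zeta_y|$,
and $e^{|\zeta_y|}\leq n^{0.007}$. By~\eqref{eq:zeta}, this sum is also
at most $o(\mu)$. The stopped process $Z$ is thus a nonnegative
supermartingale. It starts at $e^{-\rho|T|/4}$, and it ends at $1$ on the
event in part~\ref{item:hit}.
\end{proof}

\subsection{The construction}

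We use the matrix Freedman inequality~\cite{Tropp}. Suppose that a
martingale of symmetric $n\times n$ matrices starts at zero, that its
increments have norm at most $R$, and that its predictable quadratic
variation has norm at most $\sigma^2$. Then its norm ever reaches $h$
with probability at most $2n\exp(-h^2/(2\sigma^2+2Rh/3))$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $H_1$ be a single vertex. Given a good graph $H_{x-1}$ on $[x-1]$,
apply Lemma~\ref{lem:independent} and obtain $H_x$ by joining the new
vertex $x$ to $U$. Abort if $\mathcal S$ fails or if $H_x$ is not good.
Every $H_x$ is triangle-free, since $U$ is independent.

We claim that the construction reaches $H_n$ with high probability. The
probability that some event $\mathcal S$ fails is $o(1)$. A vertex has at
most $3\rho n$ earlier neighbors, and its number of later neighbors is
dominated by $\operatorname{Bin}(n,\rho)$. For $y<z$, the closed
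neighborhoods of $y$ and $z$ share at most $n^{1/20}+1$ vertices of
$[z]$. Their number of later common vertices is dominated by
$\operatorname{Bin}(n,n^{-0.98})$. By Chernoff bounds, the first two
conditions of goodness hold throughout with high probability.

For the third condition, let $g_x$ be the vector $u-\rho\one$ used at
step $x$, extended by zeros to $[n]$. After an abort put $g_x=0$. The
matrices $\Delta_x=e_xg_x^*+g_xe_x^*$ are martingale differences of norm
at most $n^{0.26}$, and
\[
 \Delta_x^2=\|g_x\|^2e_xe_x^*+g_xg_x^*.
\]
By Lemma~\ref{lem:independent}(\ref{item:moments}), their predictable
quadratic variation has norm at most $2n^{0.54}$. With high probability
all partial sums therefore have norm less than $n^{0.3}$. For the graph
$H_x$, the matrix $A-\rho J$ is the restriction of
$(1-\rho)I+\Delta_2+\cdots+\Delta_x$ to $[x]$. This proves the claim.

Let $P$ be a set of pairs. At step $x$ apply
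Lemma~\ref{lem:independent}(\ref{item:hit}) with
$T=\{y<x:\{y,x\}\in P\}$. Multiplying the conditional probabilities gives
\[
 \PP\bigl(\text{no abort},\ E(H_n)\cap P=\varnothing\bigr)
 \leq e^{-\rho|P|/4}.
\]
Let $G$ be $\overline{H_n}$ conditioned on there being no abort. Then $G$
is $(\rho/4,1)$-scattered. Here $d=\rho n/4=\Theta(\sqrt{n\log n})$, so
$n\leq d^2$ for large $n$. By Theorem~\ref{thm:energy}, with positive
probability
\[
 n_{\geq0}(G)\geq\frac d{4C_0\log d}=\Omega\bigl(\sqrt{n/\log n}\bigr).
\]
Such a graph is not complete, and its complement is triangle-free. Hence
$\alpha(G)=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGMM}
N.~Alon, I.~Balla, L.~Gishboliner, A.~Mond, and F.~Mousset,
\emph{The minrank of random graphs over arbitrary fields},
Israel J. Math. \textbf{235} (2020), 63--77. arXiv:1809.01873.

\bibitem{Bollobas}
B.~Bollob\'as,
\emph{The chromatic number of random graphs},
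Combinatorica \textbf{8} (1988), 49--55.

\bibitem{CZ}
Z.~Chen and X.-D.~Zhang,
\emph{The order of the inertia bound for random graphs},
arXiv:2611.27000, 2026.

\bibitem{Christiano}
P.~Christiano,
\emph{Online local learning via semidefinite programming},
Proceedings of STOC 2014, ACM, 2014, 468--474.

\bibitem{DI}
E.~Davies and F.~Illingworth,
\emph{The $\chi$-Ramsey problem for triangle-free graphs},
SIAM J. Discrete Math. \textbf{36} (2022), 1124--1134.

\bibitem{Haviv}
I.~Haviv,
\emph{On minrank and forbidden subgraphs},
arXiv:1806.00638, 2018.

\bibitem{Kim}
J.~H.~Kim,
\emph{The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$},
Random Structures Algorithms \textbf{7} (1995), 173--207.

\bibitem{KW}
M.~Kwan and Y.~Wigderson,
\emph{The inertia bound is far from tight},
Bull. Lond. Math. Soc. \textbf{56} (2024), 3196--3208.

\bibitem{Luczak}
T.~\L uczak,
\emph{The chromatic number of random graphs},
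Combinatorica \textbf{11} (1991), 45--54.

\bibitem{MZ}
S.~G.~Mallat and Z.~Zhang,
\emph{Matching pursuits with time-frequency dictionaries},
IEEE Trans. Signal Process. \textbf{41} (1993), 3397--3415.

\bibitem{MS}
A.~Martinsson and R.~Steiner,
\emph{Random independent sets in triangle-free graphs},
Forum Math. Sigma \textbf{13} (2025).

\bibitem{Sinkovic}
J.~Sinkovic,
\emph{A graph for which the inertia bound is not tight},
J. Algebraic Combin. \textbf{47} (2018), 39--50.

\bibitem{TZE}
Q.~Tang, S.~Zhang, and C.~Elphick,
\emph{Inertia, independence and expanders},
Bull. Lond. Math. Soc. \textbf{57} (2025), 4076--4095.

\bibitem{Tropp}
J.~A.~Tropp,
\emph{Freedman's inequality for matrix martingales},
Electron. Commun. Probab. \textbf{16} (2011), 262--270.

\bibitem{VC}
V.~N.~Vapnik and A.~Ya.~Chervonenkis,
\emph{On the uniform convergence of relative frequencies of events to
their probabilities},
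Theory Probab. Appl. \textbf{16} (1971), 264--280.

\end{thebibliography}
\end{document}
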